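# Connection Diagram for Compartmentalized Granular Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** All orbits connecting the fixed points of the flux model for a shaken granular gas are determined, for any number $N$ of compartments, on any connected network with balanced openings, and at every shaking strength except the bifurcation values. An orbit on the global attractor is fixed by the times at which its clusters collapse, together with one extra time in the hysteretic regime, and these times can be prescribed freely. They transform the flow into uncoupled logistic equations. For weak shaking the attractor is homeomorphic to a simplex of dimension $N-1$, and in the hysteretic regime to a cone over a skeleton of this simplex. For an arbitrary one-humped flux function, the stable and unstable manifolds are shown to intersect transversally whenever the fixed points are hyperbolic.

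## I. Introduction

Inelastic collisions make a granular gas prone to clustering: a dense region cools down, and a cold region collects still more particles [1]. In a shaken container with $N$ communicating compartments this process can be followed box by box. Under strong shaking the boxes share the material equally. Under weak shaking several clusters appear, which then collapse until one is left.

Eggers [2] explained the transition for $N=2$ with a flux model, and van der Weele *et al.* [3] found it to be hysteretic for $N=3$. Van der Meer, van der Weele, and Lohse [4] constructed the bifurcation diagram for a ring or row of $N$ compartments and counted the unstable eigenvalues on each branch. Later work dealt with the collapse of a single cluster and with the slow coarsening of many [5,6]. Equations of the same form describe shear bands and the Perona–Malik scheme of image processing. In that context their gradient structure, steady states, and coarsening rates have been analyzed [7–9].

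A bifurcation diagram lists the transient states, but it does not say which of them decays into which. To our knowledge this has not been determined for general $N$. Here we find every connecting orbit, and with them the entire flow on the attractor.

We use the variables $z_k=N\sqrt{B}\,n_k$ of Ref. [4], where $n_k$ is the particle fraction in compartment $k$ and $B>0$ grows as the shaking gets weaker. In suitable time units the flux of Eggers is

$$F(z)=z^2e^{-z^2}. \tag{1}$$

More generally, we call a $C^2$ function $F$ *one-humped* if $F(0)=F(\infty)=0$, $F'>0$ on $(0,1)$, and $F'<0$ on $(1,\infty)$. If $w_{kl}\ge0$ measures the opening from compartment $l$ to compartment $k$, the model reads

$$\dot z_k=\sum_{l\ne k}\big[w_{kl}F(z_l)-w_{lk}F(z_k)\big]\equiv(\mathbf{M}\mathbf{F})_k,\qquad \sum_k z_k=N\sqrt B . \tag{2}$$

We assume that $N\ge2$, that every compartment can be reached from every other, and that the openings are *balanced*:

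$$\sum_{l\ne k} w_{kl}=\sum_{l\ne k} w_{lk}\equiv d_k .$$

This covers the ring and the row, any connected network with symmetric openings of unequal size, and a ring with a preferred direction.

The phase space is the simplex $\Sigma$ of nonnegative vectors with sum $N\sqrt B$. An orbit is *complete* if it lies in $\Sigma$ for all real $t$. The complete orbits form the global attractor $\mathcal A$, a compact set that every solution approaches.

Section II describes the flow on $\mathcal A$, and Sec. III the transversality of the connections. Section IV draws the consequences for the basins of attraction, and Sec. V summarizes the result and its limits. All proofs are in the Appendix.

## II. Constructing the connection diagram

We start from the fixed points, following Ref. [4]. For $B\neq1$ all compartments in a stationary state have the same flux $c\in(0,F(1))$. Let $z_-(c)<1<z_+(c)$ solve $F(z)=c$. A fixed point $\mathbf e$ is then specified by the set $I$ of compartments at the level $z_+$, with $m=|I|$, and by a root of

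$$S_m(c)\equiv m\,z_+(c)+(N-m)\,z_-(c)=N\sqrt B . \tag{3}$$

Its stability is governed by

$$\kappa=S_m'(c)=\sum_k\frac1{F'(e_k)} . \tag{4}$$

We call the fixed point *inner* if $\kappa>0$ and *outer* if $\kappa<0$. The value $B$ is *regular* if $B\ne1$ and $\kappa\neq0$ at all fixed points. By Sard's theorem almost every $B$ is regular, and from here on we consider only such values.

All fixed points are then hyperbolic. The number of unstable eigenvalues, or index, is

$$i(\mathbf e)=\begin{cases}m&\text{for an inner point},\\ m-1&\text{for an outer point}.\end{cases} \tag{5}$$

This is the count of Ref. [4], and it holds on all our networks.

For the flux (1), the slope ratio $\sigma=F'(z_+)/F'(z_-)$ has the following property:

$$-\sigma\ \text{ increases strictly from 0 to 1 as } c \text{ goes from 0 to } F(1). \tag{6}$$

In this section $F$ is any one-humped flux that satisfies (6). Each branch with $1\le m<N/2$ then has exactly one saddle-node, at $B=B_m$, with $B_1<B_2<\dots<1$. The fixed points are as follows.

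- For $B>1$ there is one outer point for each nonempty set $I$, and there are no inner points.
- For $B<1$, let $m^*$ be the number of values $B_m$ below $B$. There is one inner and one outer point for each $I$ with $1\le|I|\le m^*$. The uniform state, $I=\emptyset$, is inner.

We now give every fixed point a *label* $U\subset\{0,1,\dots,N\}$. An outer point gets $U=I$, and an inner point gets $U=I\cup\{0\}$. The index is then $|U|-1$ in both cases. Every nonempty subset of a label is again a label, so the labels form a simplicial complex $K$. For $B>1$ it is the full simplex with vertices $1,\dots,N$. For $B<1$ it is the cone, with apex 0, over the faces of that simplex that have at most $m^*$ vertices.

Next we introduce coordinates on the attractor. A compartment that has dropped below $z=1$ never rises above it again. Each complete orbit therefore has *collapse times* $\tau_k\in[-\infty,\infty]$, defined by

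$$z_k(t)>1\ \text{ for } t<\tau_k,\qquad z_k(t)<1\ \text{ for } t>\tau_k . \tag{7}$$

For $B<1$ we need one more time. Fix a flux level $\gamma$ above the fluxes of all outer points and below those of all inner points. The smallest flux $\mu(t)=\min_kF(z_k(t))$ crosses this level at most once, which defines $\tau_0\in[-\infty,\infty]$:

$$\mu(t)>\gamma\ \text{ for } t<\tau_0,\qquad \mu(t)<\gamma\ \text{ for } t>\tau_0 . \tag{8}$$

For $B>1$ we put $\tau_0=-\infty$. To a point $\mathbf z\in\mathcal A$ we assign the times of the orbit with $\mathbf z(0)=\mathbf z$.

**Theorem 1.** *Let $F$ satisfy (6) and let $B$ be regular. The map $\mathbf z\mapsto\mathbf y$, with $y_k=1/(1+e^{-\tau_k})$, is a homeomorphism from $\mathcal A$ onto*

$$X=\Big\{\mathbf y\in[0,1]^{N+1}:\ \max_k y_k=1,\ \ \{k:y_k>0\}\in K\Big\}.$$

*It transforms Eq. (2) into*

$$\dot y_k=-y_k(1-y_k),\qquad k=0,\dots,N. \tag{9}$$

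*The orbit through $\mathbf z$ starts at the fixed point with label $\{k:y_k>0\}$ and ends at the one with label $\{k:y_k=1\}$.*

The connection diagram can now be read off.

1. There is an orbit from $U$ to $U'\neq U$ if and only if $U'\subset U$.
2. For every choice of real numbers $\tau_k$, $k\in U\setminus U'$, exactly one solution from $U$ to $U'$ has these times. In particular, connected points whose indices differ by one are joined by a single orbit.
3. The map $\mathbf y\mapsto\mathbf y/\sum_k y_k$ identifies $\mathcal A$ with $K$. The unstable manifold of the fixed point $U$ becomes the open face $U$.

For the case $N=5$, the main example of Ref. [4], this gives:

| Range | Fixed points | Connected pairs | Attractor |
|---|---|---|---|
| $B<B_1$ | 1 | 0 | a point |
| $B_1<B<B_2$ | 11 | 10 | a star with five arms |
| $B_2<B<1$ | 31 | 90 | ten triangles with a common apex |
| $B>1$ | 31 | 180 | a four-dimensional simplex |

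For general $N$ and $B>1$ there are $2^N-1$ fixed points and $3^N-2^{N+1}+1$ connected pairs.

Vanishing times have been used before to construct or parametrize coarsening histories [10,11]. In those models a vanished cell is removed, so the equations can be solved backward in stages. Here the emptied compartments keep taking part in the dynamics. An equivalence with uncoupled equations, of a kind similar to Theorem 1, is known for certain invariant tori of the Kuramoto model [12].

## III. Stability of the connections

Just as a fixed point is robust when it is hyperbolic, a connection is robust when it is a transversal intersection of an unstable and a stable manifold. In the flux model this is automatic, even without condition (6).

**Theorem 2.** *Let $F$ be any one-humped flux and let $B$ be regular. There are finitely many fixed points, all hyperbolic, and every solution converges to one of them. Their stable and unstable manifolds intersect transversally, so the system is Morse–Smale. No orbit leads from an outer to an inner point.*

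The classical results on automatic transversality concern scalar parabolic equations on an interval [13] and tridiagonal systems with positive couplings [14]. They rest on counting sign changes along a line. That method does not apply here, since the network is arbitrary and the couplings $w_{kl}F'(z_l)$ have both signs. Nor does a Lyapunov function suffice: nontransversal connections occur in oscillator networks that have one [15].

We use a different mechanism. A dilute compartment ($F'>0$) obeys a maximum principle forward in time, and a filled one ($F'<0$) obeys it backward in time. Each compartment switches at most once, from filled to dilute, so information spreads away from its collapse time in both directions. This is why the $\tau_k$ are the natural data for an orbit.

For constant coefficients, such a two-way structure is familiar from the Wiener–Hopf factorization of Markov chains and from fluid queues [16]. There $\kappa$ corresponds to the mean drift. That analogy underlies Lemma 2 of the Appendix.

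## IV. Physical aspects

We return to the setting of Theorem 1. The stable states are those whose label has one element: the single clusters $\{j\}$ with $j\ge1$, and for $B<1$ the uniform state $\{0\}$. The other stable manifolds have lower dimension, so almost every initial condition ends in one of these states. The labels also tell how their basins fit together.

**Corollary.** *A point in the interior of $\Sigma$ lies in the closure of the basin of $\{j\}$ if and only if its orbit converges to a fixed point whose label contains $j$.*

Thus an arbitrarily small perturbation of a multi-peaked state can make any of its peaks the final survivor. By Theorem 1, the peaks that lose can do so in any order and at any intervals. The layout of the compartments forbids none of these histories, although it may make some of them very unlikely.

In the hysteretic regime the two halves of a branch play different roles. The stable manifolds of the inner clustered states make up the boundary of the basin of the uniform state. An outer state, however many peaks it has, possesses a neighborhood from which the gas never returns to equipartition. It can only coarsen.

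Finally, the transition at $B=1$ changes the attractor globally. Each saddle-node below it raises the dimension of $\mathcal A$ by one, up to $\lceil N/2\rceil-1$. At $B=1$ the dimension jumps to $N-1$, and the uniform state turns from the apex of the cone into the center of the simplex. From then on it is connected to every other fixed point.

## V. Concluding remarks

We have extended the bifurcation diagram of Ref. [4] to a full description of the flow on the attractor. Up to a homeomorphism that preserves time, this flow depends only on $N$ for $B>1$, and only on $N$ and $m^*$ for $B<1$. It is the same for all our networks and for all fluxes obeying (6).

One such flux is the Perona–Malik function $z/(1+z^2)$, for which $z_-z_+=1$ and $-\sigma=z_+^{-2}$. The theorems therefore also apply to the semidiscrete Perona–Malik scheme for increasing signals with fixed end values.

The result has three limitations. The conjugacy is only shown to be continuous, so it gives no estimate of the lifetimes of the transient states. The bifurcation values $B_m$ and $B=1$ are excluded. And for a flux that violates (6), a branch may fold several times; Theorem 2 still holds then, but we have not determined the connection diagram.

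## APPENDIX: On the connecting orbits of the flux model

Subsections 1 and 2 treat the fixed points. Subsections 3–5 establish four lemmas, valid for every one-humped flux. From these we obtain Theorem 2 in Subsection 6, Theorem 1 in Subsection 7, and the Corollary in Subsection 8. Throughout, $B$ is regular and $C$ denotes a constant.

### 1. Eigenvalues and convergence

Since the openings are balanced,

$$(\mathbf{Mv})_k=\sum_lw_{kl}(v_l-v_k),\qquad \operatorname{Re}\langle\mathbf v,\mathbf{Mv}\rangle=-\tfrac12\sum_{k,l}w_{kl}|v_k-v_l|^2 . \tag{A1}$$

By connectedness the kernel of $\mathbf M$ is spanned by $\mathbf 1=(1,\dots,1)$, which gives Eq. (3). The columns of $\mathbf M$ sum to zero, so its range is the space $\mathbf 1^\perp$ of vectors with zero sum. Because $\dot z_k\ge-d_kF(z_k)\ge-Cz_k$, both $\Sigma$ and its interior are forward invariant. All fixed points lie in the interior.

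The Jacobian at $\mathbf e$ is $\mathbf{MD}$, acting on $\mathbf 1^\perp$, where $\mathbf D$ is diagonal with $D_k=F'(e_k)$. Suppose that $\mathbf{MD}\boldsymbol\xi=i\omega\boldsymbol\xi$ with $\omega$ real and $\sum_k\xi_k=0$, and put $\mathbf g=\mathbf D\boldsymbol\xi$. Then $\langle\mathbf g,\mathbf{Mg}\rangle$ is purely imaginary, so $\mathbf g=\alpha\mathbf 1$ by (A1). Now $0=\sum_k\xi_k=\alpha\kappa$ forces $\boldsymbol\xi=0$. Hence $\mathbf e$ is hyperbolic.

The admissible matrices $\mathbf M$ form a convex set, so the index is the same for all of them. We evaluate it for $w_{kl}=1$, writing $D_\pm=F'(z_\pm)$. For $0<m<N$ the eigenvalues are:

- $-ND_+>0$, with multiplicity $m-1$, for zero-sum vectors supported on $I$;
- $-ND_-<0$, with multiplicity $N-m-1$, for zero-sum vectors supported outside $I$;
- $-D_+D_-\kappa$, which has the sign of $\kappa$, for the vector equal to $N-m$ on $I$ and $-m$ elsewhere.

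For $m=0$ all eigenvalues equal $-ND_-$ and $\kappa>0$. For $m=N$ they all equal $-ND_+$ and $\kappa<0$. This proves Eq. (5).

The fixed points are isolated and form a compact set, so they are finite in number. The usual energy $E=\sum_k\int_0^{z_k}F(s)\,ds$ (cf. [7,8]) satisfies $\dot E=\langle\mathbf F,\mathbf{MF}\rangle$, which is negative except at fixed points. Limit sets therefore consist of fixed points, and being connected they are single points.

So every solution converges. Every nonstationary complete orbit runs, within the interior of $\Sigma$, from a *source* $\mathbf e$ to a different *target* $\mathbf e'$. By the stable manifold theorem [17] both limits are approached exponentially. The unstable manifold $W^u(\mathbf e)$ is an injectively immersed manifold of dimension $i(\mathbf e)$, contained in $\mathcal A$.

### 2. The sum functions

We first verify (6) for the flux (1). Put $2s=z_+^2-z_-^2$, so that $s$ decreases from $\infty$ to 0 as $c$ increases. The equality $F(z_+)=F(z_-)$ gives $z_+/z_-=e^s$, and hence $z_\pm^2=s(\coth s\pm1)$. With $h=\coth s-1/s$ this becomes

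$$z_+^2-1=s(1+h),\qquad 1-z_-^2=s(1-h).$$

Since $F'(z)=2(1-z^2)F(z)/z$, we obtain

$$-\sigma=e^{-s}\,\frac{1+h}{1-h}.$$

This tends to 1 as $s\to0$ and to 0 as $s\to\infty$. Using the identity $1-h^2=h'+2h/s$, we find

$$\frac{d}{ds}\ln(-\sigma)=\frac{2h'}{1-h^2}-1=\frac{h'-2h/s}{1-h^2}.$$

The function $h/s=\sum_{n\ge1}2/(s^2+n^2\pi^2)$ is positive and decreasing. So $h'\le h/s$, the derivative above is negative, and (6) follows.

Now assume (6). We have

$$S_m'=\frac{N-m+m/\sigma}{F'(z_-)},$$

and every $S_m$ tends to $N$ as $c\to F(1)$. There are three cases.

- $S_0$ rises from 0 to $N$.
- For $1\le m<N/2$, $S_m$ falls from $\infty$ to a minimum $N\sqrt{B_m}$, attained where $-\sigma=m/(N-m)$, and then rises to $N$.
- For $m\ge N/2$, $S_m$ falls from $\infty$ to $N$.

The derivative vanishes only at the minima, and $S_{m+1}>S_m$ implies $B_{m+1}>B_m$. This gives the list of fixed points in Sec. II.

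For $B<1$ and $m^*\ge1$, let $\gamma$ be the point where $S_{m^*}$ is minimal. Then $S_m(\gamma)<N\sqrt B$ for all $m\le m^*$, so $\gamma$ separates the outer from the inner roots. For $m^*=0$ any positive $\gamma$ below the flux of the uniform state will do.

### 3. Collapse times

The first lemma is a strict form of a property known for the Perona–Malik scheme [9].

**Lemma 1.** *If $z_k(t_0)\le1$, then $z_k(t)<1$ for all $t>t_0$.*

*Proof:* Put $q=1-z_k$. Then $\dot q\ge-d_k[F(1)-F(z_k)]\ge-C|q|$. By Gronwall's inequality $q$ stays nonnegative, and once positive it stays positive.

So if $q(t)=0$ for some $t>t_0$, then $z_k\equiv1$ on $[t_0,t]$. On this interval $0=\dot z_k=\sum_lw_{kl}[F(z_l)-F(1)]$, which forces $z_l\equiv1$ for every $l$ that feeds $k$. By connectedness all $z_l$ equal 1, contrary to $B\ne1$. ∎

This justifies Eq. (7). No fixed point has a component equal to 1. Hence the filled sets of the source and the target are

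$$I=\{k\ge1:\tau_k>-\infty\},\qquad I'=\{k\ge1:\tau_k=+\infty\}\subseteq I. \tag{A2}$$

### 4. The linear problem

We now study

$$\dot{\mathbf x}=\mathbf{Mg},\qquad g_k=a_k(t)\,x_k, \tag{A3}$$

with continuous coefficients $a_k$. The variational equation along an orbit has this form, with $a_k=F'(z_k)$. So does the difference $\mathbf x=\mathbf z-\tilde{\mathbf z}$ of two solutions, with

$$g_k=F(z_k)-F(\tilde z_k),\qquad a_k=\int_0^1F'(\tilde z_k+\theta x_k)\,d\theta . \tag{A4}$$

**Lemma 2.** *Suppose that, as $t\to-\infty$, $\mathbf x\to0$ exponentially and $a_k\to F'(e_k)$ for an outer point $\mathbf e$. Then the $g_k$ cannot all be positive on a half-line $t\le t_0$. The same holds for $t\to+\infty$ and $t\geq t_0$ if $\mathbf e$ is inner.*

*Proof:* Suppose they are positive, and put $\mathbf G(t)=\int_{-\infty}^t\mathbf g$. Then $G_k>0$, $\mathbf G(-\infty)=0$, and $\mathbf{MG}=\mathbf x$.

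Write $D_k=F'(e_k)$. The numbers $1/D_k-\kappa/N$ sum to zero, so there is a vector $\boldsymbol\psi$ with $(\mathbf M\boldsymbol\psi)_k=1/D_k-\kappa/N$. Since $\kappa<0$, we can decrease $t_0$ until

$$1/a_k(t)<(\mathbf M\boldsymbol\psi)_k\qquad\text{for all } k \text{ and all } t\le t_0 . \tag{A5}$$

Choose $t_1<t_0$ with $G_1(t_1)<\min_kG_k(t_0)$, and define

$$Q_k(t)=G_k(t)-\delta\,(t+\psi_k).$$

For small $\delta>0$ we still have $Q_1(t_1)<\min_kQ_k(t_0)$. Moreover $Q_k\to+\infty$ as $t\to-\infty$. The minimum of $Q_k(t)$ over all $k$ and all $t\le t_0$ is therefore attained at some $t<t_0$.

At this minimum $\dot Q_k=0$, so $x_k=\delta/a_k$. Also $(\mathbf{MQ})_k\ge0$ by (A1), so $x_k\ge\delta(\mathbf M\boldsymbol\psi)_k$. Together these contradict (A5).

For the second statement, replace $\mathbf x(t)$ by $-\mathbf x(-t)$ and $a_k(t)$ by $-a_k(-t)$. This preserves (A3) and the sign of $\mathbf g$, and it reverses the sign of $\kappa$. ∎

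We call a solution of (A3) *pinned* between the fixed points $\mathbf e$ and $\mathbf e'$ if two conditions hold:

1. $a_k(-\infty)=F'(e_k)$, $a_k(+\infty)=F'(e'_k)$, and $\mathbf x\to0$ exponentially at both ends.
2. Each $a_k$ has at most one zero, and $x_k$ vanishes there.

**Lemma 3.** *Up to an overall sign, a nonzero pinned solution has $g_k(t)>0$ whenever $a_k(t)\ne0$. Such a solution can exist only if $\mathbf e$ is inner and $\mathbf e'$ is outer.*

*Proof:* We adapt the usual $L^1$-contraction argument for nonlinear diffusion. Put

$$P(t)=\{k:g_k(t)>0\},\qquad \Lambda(t)=\sum_{k\in P(t)}x_k(t).$$

The contribution of compartment $k$ is $\max(x_k,0)$ where $a_k>0$, and $\min(x_k,0)$ where $a_k<0$. By condition 2 it is continuous at the zero of $a_k$. So $\Lambda$ is locally Lipschitz, and for almost every $t$,

$$\dot\Lambda=\sum_{k\in P}(\mathbf{Mg})_k=\sum_{k\in P,\ l\notin P}\big(w_{kl}g_l-w_{lk}g_k\big)\le0 .$$

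By connectedness the inequality is strict unless $P$ is empty or contains all compartments. But $\Lambda(\pm\infty)=0$, so $\Lambda\equiv0$. Hence $P$ is empty or full for almost every $t$. The same argument applies to $-\mathbf x$.

The vector $\mathbf g(t)$ never vanishes. Otherwise condition 2 would give $\mathbf x(t)=0$, and then $\mathbf x\equiv0$. So for almost every $t$ its components are all positive or all negative. By continuity $\mathbf g(t)$ always lies in the closed positive or the closed negative orthant, and it cannot pass between them without vanishing. After a change of sign if necessary, $g_k\ge0$ everywhere and $g_k>0$ almost everywhere.

It follows that $\dot x_k\ge-d_ka_kx_k$, so $x_k\exp\left(d_k\int a_k\,dt\right)$ is nondecreasing. Suppose that $x_k(t_0)=0$ while $a_k(t_0)\neq0$. Then $x_k\le0$ before $t_0$ and $x_k\ge0$ after it. On one side of $t_0$ this makes $g_k\le0$ on a whole interval, which is impossible. This proves the first statement.

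In particular, all $g_k$ are positive for large $|t|$. Lemma 2 then excludes both an outer $\mathbf e$ and an inner $\mathbf e'$. ∎

### 5. The smallest flux

**Lemma 4.** *On a nonstationary complete orbit, $\mu(t)$ is strictly increasing, or strictly decreasing, or first the one and then the other. It decreases for all $t$ if the source is outer. It increases for all $t$ if the target is inner.*

*Proof:* Suppose that $\mu$ has a local minimum, not necessarily strict, at $t_0$. Let $k$ be a compartment with $F(z_k(t_0))=\mu(t_0)$. Then $F(z_k(t))$ also has a local minimum at $t_0$, so $F'(z_k)\dot z_k=0$ there.

Since $B\ne1$, we have $0<\mu<F(1)$, and thus $F'(z_k)\ne0$. Hence $\sum_lw_{kl}[F(z_l)-\mu]=0$ at $t_0$, and every compartment that feeds $k$ also has flux $\mu$. Repeating the argument shows that all fluxes are equal, so the orbit is stationary.

Thus $\mu$ has no local minimum. Consequently $\mu(t)>\min\{\mu(t_1),\mu(t_2)\}$ whenever $t_1<t<t_2$, which gives the first statement.

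If $\mu$ does not decrease throughout, it increases on a half-line $t\le t_0$, where it exceeds the flux of the source $\mathbf e$. Taking $\tilde{\mathbf z}=\mathbf e$ in (A4), we find all $g_k>0$ on this half-line. By Lemma 2 the source is not outer.

Likewise, if $\mu$ does not increase throughout, it exceeds the flux of the target for all large $t$. By Lemma 2 the target is not inner. ∎

In particular, no orbit leads from an outer to an inner point.

### 6. Transversality

Consider an orbit from $\mathbf e$ to $\mathbf e'$. Let $Y$ be the intersection of the tangent spaces of $W^u(\mathbf e)$ and $W^s(\mathbf e')$ at $\mathbf z(0)$. Each element of $Y$ generates a solution $\mathbf x(t)$ of the variational equation that decays exponentially at both ends.

The coefficient $a_k=F'(z_k)$ has a zero only if $k\in I\setminus I'$, and then only at $\tau_k$. So the kernel of the linear map

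$$Y\to\mathbb R^{I\setminus I'},\qquad \mathbf x\mapsto\big(x_k(\tau_k)\big)_{k\in I\setminus I'},$$

consists of pinned solutions.

If $\mathbf e$ and $\mathbf e'$ are both inner or both outer, this kernel is trivial by Lemma 3. If $\mathbf e$ is inner and $\mathbf e'$ is outer, it has dimension at most one. Indeed, for $t_0\ne\tau_1$ the functional $\mathbf x\mapsto g_1(t_0)$ is injective on it, again by Lemma 3. The fourth case is excluded by Lemma 4.

Comparing with Eq. (5), we find in all cases

$$\dim Y\le i(\mathbf e)-i(\mathbf e').$$

The two tangent spaces therefore span a space of dimension

$$i(\mathbf e)+\big[N-1-i(\mathbf e')\big]-\dim Y\ \ge\ N-1,$$

which is all of $\mathbf 1^\perp$. Together with Subsections 1 and 5 this proves Theorem 2.

### 7. The conjugacy

Now assume (6). For $B<1$, Lemma 4 shows that Eq. (8) defines $\tau_0$:

- Between two inner points, $\mu$ increases from a value above $\gamma$, so $\tau_0=+\infty$.
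- Between two outer points, $\mu$ decreases from a value below $\gamma$, so $\tau_0=-\infty$.
- From an inner to an outer point, $\mu$ crosses $\gamma$ exactly once, so $\tau_0$ is finite.

At the fixed points themselves, $\tau_0=+\infty$ for inner and $\tau_0=-\infty$ for outer points.

With (A2), it follows for all regular $B$ that the source has label $\{k:y_k>0\}$ and the target has label $\{k:y_k=1\}$. Labels are nonempty, so $\mathbf y\in X$. Advancing a point by a time $t$ changes each $\tau_k$ into $\tau_k-t$, which is Eq. (9). It remains to show that $\mathbf y$ is a homeomorphism onto $X$.

*Continuity.* For $k\ge1$, the conditions $\tau_k>t$ and $\tau_k<t$ are equivalent to $z_k(t)>1$ and $z_k(t)<1$. Both define open subsets of $\mathcal A$. The same holds for $\tau_0$, with $\mu(t)$ and $\gamma$ in place of $z_k(t)$ and 1. So $\mathbf y$ is continuous.

*Injectivity.* Let $\mathbf z(t)$ and $\tilde{\mathbf z}(t)$ be complete solutions with the same times $\tau_0,\dots,\tau_N$. They have the same source and the same target. For $t\ne\tau_k$, the values $z_k$ and $\tilde z_k$ lie on the same side of 1, so $a_k\ne0$ in (A4). At $t=\tau_k$ they both equal 1, so $x_k=0$. Their difference is therefore pinned.

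Suppose it is nonzero. By Lemma 3 the source is inner and the target is outer, so $\tau_0$ is finite. After interchanging the two solutions if necessary, we also have $F(z_k(t))>F(\tilde z_k(t))$ for all $k$ and all $t\ne\tau_k$.

Choose $k$ with $F(z_k(\tau_0))=\gamma$. Since $\gamma<F(1)$, we have $\tau_k\neq\tau_0$, and hence $F(\tilde z_k(\tau_0))<\gamma$. This contradicts the fact that the smallest flux of $\tilde{\mathbf z}$ at time $\tau_0$ equals $\gamma$.

*Surjectivity.* For $U\in K$, let $X_U$ be the set of points of $X$ with $\{k:y_k>0\}=U$. The map $\mathbf y\mapsto\mathbf y/\sum_ky_k$ is a homeomorphism from $X_U$ onto an open simplex. So $X_U$ is a connected manifold of dimension $|U|-1$.

Its preimage in $\mathcal A$ is the unstable manifold of the fixed point $U$, which has the same dimension. By invariance of domain [18], a continuous injection between manifolds of equal dimension has an open image. Hence $\mathbf y(\mathcal A)\cap X_U$ is open in $X_U$. It is also closed in $X_U$, because $\mathbf y(\mathcal A)$ is compact. Finally it is nonempty, because it contains the image of the fixed point. So it equals $X_U$.

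The sets $X_U$ cover $X$. Thus $\mathbf y$ is a continuous bijection from the compact set $\mathcal A$ onto $X$, and hence a homeomorphism. This proves Theorem 1.

### 8. The basins

Let $\mathcal B_j$ be the basin of $\{j\}$, which is open. Let $\mathbf z$ be an interior point whose orbit converges to the fixed point $\mathbf e$ with label $U$.

Suppose first that $\mathbf z\in\overline{\mathcal B_j}$. We show by induction on $|U|$ that $j\in U$. If $|U|=1$, the open basin of $\mathbf e$ meets $\mathcal B_j$, so $U=\{j\}$.

If $|U|>1$, orbits in $\mathcal B_j$ come arbitrarily close to $\mathbf e$ and afterwards leave a fixed small ball around it. Their exit points accumulate at a point of $W^u(\mathbf e)\setminus\{\mathbf e\}$, which again lies in $\overline{\mathcal B_j}$. By Theorem 1 its orbit ends at a label strictly contained in $U$. By induction this label contains $j$.

Conversely, let $j\in U$, with $U\ne\{j\}$. By Theorem 1 the open set $\mathcal B_j$ meets the local unstable manifold of $\mathbf e$. It therefore contains a small disc of complementary dimension that crosses this manifold transversally. The inclination lemma [17] states that the backward images of such a disc accumulate on the whole local stable manifold of $\mathbf e$.

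Hence $\mathbf z(t)\in\overline{\mathcal B_j}$ for large $t$. The time-$t$ map is a local diffeomorphism near $\mathbf z$, so also $\mathbf z\in\overline{\mathcal B_j}$. This proves the Corollary.
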